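\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\ms}{\mathcal S}
\newcommand{\cs}{\overline{\mathcal S}}
\newcommand{\mq}{\mathcal Q}
\newcommand{\mc}{\mathcal C}
\newcommand{\e}{\varepsilon}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\vin}{v^{\mathrm{in}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A cross-diffusion system for multiphase tissues]{Global weak solutions for a cross-diffusion system modeling multiphase tissues and tumor growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence of bounded weak solutions to a cross-diffusion system for a saturated tissue when the drag coefficients are of product form, which is no restriction for three phases. No other drag coefficients yield an entropy for all admissible pressure laws. For the tumor model of Jackson and Byrne we extend the range of existence from $\theta<4/\sqrt\beta$ to $\theta\le 2+2/\beta$, beyond which the problem is ill-posed.
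\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:int}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Biological tissues are often described by the theory of mixtures. Cells of several types, extracellular matrix, and water are then regarded as interpenetrating phases which together fill the available space. Inertia being negligible, their motion results from a balance between pressure gradients and the drag which the phases exert on each other \cite{JB02,LKBJS06}. Let $u_i(t,x)$ be the volume fraction and $J_i(t,x)$ the flux of the phase $i\in\{0,\dots,n\}$, $n\ge2$. In the form given by J\"ungel, Reisch, and Xhahysa \cite{JRX26}, with reaction terms added, the equations are
\begin{align}
\partial_t u_i+\dv J_i&=R_i(u)\,,\qquad \sum_j u_j=1\,,\qquad \sum_j J_j=0\,,\label{a1}\\
\sum_{j}k_{ij}\,(u_jJ_i-u_iJ_j)&=-f_i+u_i\sum_j f_j\,,\label{a2}\\
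f_i&=\nabla\big(u_i\,q_i(u)\big)-r_i(u)\nabla u_i+u_i\nabla r_i(u)\,,\label{a3}
\end{align}
in $(0,\infty)\times\Omega$, where $\Omega\subset\RR^d$, $d\ge1$, is a bounded Lipschitz domain. They are supplemented with the boundary and initial conditions
\begin{equation}
J_i\cdot\nu=0\;\;\mbox{ on }\;\;(0,\infty)\times\partial\Omega\,,\qquad u(0)=\uin\;\;\mbox{ in }\;\;\Omega\,.\label{a4}
\end{equation}
The drag coefficients $k_{ij}=k_{ji}$, $i\ne j$, are positive constants, and we put $k_{ii}:=0$. The functions $q_i$ and $r_i$ are the intraphase and interphase pressures. The unknown $u=(u_0,\dots,u_n)$ ranges in the closure of the simplex
$$
\ms:=\Big\{u\in(0,1)^{n+1}\,:\,\sum_i u_i=1\Big\}\,,
$$
which has vertices $e_0,\dots,e_n$ and tangent space $\EE:=\{\xi\in\RR^{n+1}:\sum_i\xi_i=0\}$. We assume throughout that $q_i,r_i\in\mc^2(\cs)$, that $R:\cs\to\EE$ is Lipschitz continuous, and that
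\begin{equation}
R_i(u)\ge0\quad\mbox{whenever }\; u_i=0\,.\label{a5}
\end{equation}

Solving \eqref{a2} for the fluxes gives $J=-A(u)\nabla u$ with a diffusion matrix $A(u)\in\mathcal L(\EE)$ which in general is neither symmetric nor positive definite, see Lemma~\ref{leb1}. Gradient estimates are obtained from an \emph{entropy}, by which we mean a function $h\in\mc^2(\ms)$ such that
$$
h''(u)(\xi,\xi)>0\quad\mbox{and}\quad h''(u)\big(\xi,A(u)\xi\big)>0\,,\qquad u\in\ms\,,\quad \xi\in\EE\setminus\{0\}\,.
$$
When all drag coefficients equal one and $h=\sum_i u_i\ln u_i$ is Boltzmann's entropy, the second of these quadratic forms is
\begin{equation}
\mq(u,\xi):=\sum_i\Big[\frac{(q_i-r_i)(u)}{u_i}\,\xi_i^2+\xi_i\,(q_i+r_i)'(u)\,\xi\Big]\,.\label{a6}
\end{equation}
We call the pressures \emph{admissible} if $q_i\ge r_i$ for all $i$ and, for some $\lambda_0>0$,
\begin{equation}
\mq(u,\xi)\ge\lambda_0\,|\xi|^2\,,\qquad u\in\ms\,,\quad\xi\in\EE\,.\label{a7}
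\end{equation}
This includes the pressures of \cite[Theorem~1]{JRX26}, for which $q_0=r_0=0$, $q_i=\sum_{j\ge1}q_{ij}u_j$, $r_i=\sum_{j\ge1}r_{ij}u_j$, $q_{ij}\ge r_{ij}\ge 0$, and $(q_{ij}+r_{ij})_{i,j\ge1}$ is positive definite.

A prominent example is the model of Jackson and Byrne \cite{JB02} for the encapsulation of a tumor. It has three phases, namely water $u_0$, tumor cells $u_1$, and extracellular matrix $u_2$. In the scaling of \cite{JS12},
\begin{equation}
n=2\,,\quad q_0=0\,,\quad q_1=u_1\,,\quad q_2=\beta u_2\,(1+\theta u_1)\,,\quad r_0=r_1=r_2=0\,,\label{a8}
\end{equation}
where $\beta>0$, and $\theta\ge0$ measures the pressure induced in the matrix by the cells. Its reaction terms $R_1=\alpha_1u_0u_1-\alpha_2u_1$ and $R_2=\alpha_3u_0u_1u_2$, $\alpha_i\ge0$, comply with \eqref{a5}. For unit drag coefficients the diffusion matrix for $(u_1,u_2)$ is
\begin{equation}
\begin{pmatrix}
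2u_1(1-u_1)-\beta\theta u_1u_2^2&-2\beta u_1u_2(1+\theta u_1)\\
-2u_1u_2+\beta\theta(1-u_2)u_2^2&2\beta u_2(1-u_2)(1+\theta u_1)
\end{pmatrix}.\label{a9}
\end{equation}

The available existence theory rests on Boltzmann's entropy and on the boundedness-by-entropy method \cite{BDPS10,J15}, and it has two limitations. The first concerns the drag. In \cite{JRX26} global weak solutions are constructed when the $k_{ij}$ are equal or close to each other. For three phases further sufficient conditions are given there, and it is shown that Boltzmann's entropy fails in general. An earlier perturbation result, for coefficients of the form $k_{ij}=\gamma_i\gamma_j$ in a glioma model, is \cite[Theorem~4.3]{KSZ21}. Arbitrary drag can be handled for the Maxwell--Stefan system $q_i=1$, $r_i=0$ \cite{JS13}, whose forces derive from a free energy, but the forces \eqref{a3} usually do not. The second limitation concerns \eqref{a9}. J\"ungel and Stelzer \cite{JS12} obtained global weak solutions for $\theta<4/\sqrt\beta$, which is the range where \eqref{a8} is admissible. The same bound appears in the later works \cite{GJP24,JRX26,JZ23}. For very large $\theta$ parabolicity is known to fail \cite{JRX26}, and the intermediate range has, to our knowledge, remained open.

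In this paper we determine all drag coefficients for which admissible pressures always lead to an entropy, and we find the exact threshold for \eqref{a9}. For $\gamma\in(0,\infty)^{n+1}$ we replace Boltzmann's entropy by
\begin{equation}
h_\gamma(u):=\sum_i\gamma_i\,u_i\ln u_i-\Gamma(u)\ln\Gamma(u)\,,\qquad\Gamma(u):=\sum_i\gamma_iu_i\,.\label{a10}
\end{equation}
If $k_{ij}=\gamma_i\gamma_j$, the Hessian of $h_\gamma$ is a scalar multiple of the quadratic form of the drag, so that the drag cancels from the dissipation.

\begin{theorem}\label{T1}
Let the pressures be admissible and let $\gamma\in(0,\infty)^{n+1}$. There is $\delta>0$, depending only on $\gamma$ and the pressures, such that the following holds whenever
\begin{equation}
|k_{ij}-\gamma_i\gamma_j|\le\delta\,,\qquad i\ne j\,.\label{a11}
\end{equation}
The function $h=h_\gamma$ is an entropy, and for each measurable $\uin:\Omega\to\cs$ problem \eqref{a1}--\eqref{a4} has a global weak solution. This means that $u$ takes its values in $\cs$, is weakly continuous from $[0,\infty)$ to $L_2(\Omega)$, belongs to $L_2(0,T;W_2^1(\Omega))$ for all $T>0$, and satisfies
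\begin{equation}
\int_\Omega\big(u_i(t)-\uin_i\big)\,\psi\ dx=\int_0^t\!\!\int_\Omega\big(J_i\cdot\nabla\psi+R_i(u)\,\psi\big)\ dxds\label{a12}
\end{equation}
with $J=-A(u)\nabla u$ for all $i$, $t\ge0$, and $\psi\in W_2^1(\Omega)$. Moreover,
\begin{equation}
\int_\Omega h(u(t))\ dx+\lambda\int_0^t\|\nabla u\|_2^2\ ds\le\int_\Omega h(\uin)\ dx+C_R\,t\,,\qquad t\ge0\,,\label{a13}
\end{equation}
with constants $\lambda>0$ and $C_R\ge0$, where $C_R=0$ if $R=0$.

In particular, for three phases $(n=2)$ global weak solutions exist for arbitrary positive drag coefficients.
\end{theorem}

For any number of phases Theorem~\ref{T1} also allows one arbitrary value of the drag between the phases $1,\dots,n$ and another one between these phases and the water. The product form cannot be replaced by a weaker condition on the drag alone:

\begin{theorem}\label{T2}
Suppose that there is no $\gamma\in(0,\infty)^{n+1}$ with $k_{ij}=\gamma_i\gamma_j$ for all $i\neq j$. Then there are admissible pressures $q_i\in\mc^\infty(\cs)$, $r_i=0$, for which \eqref{a1}--\eqref{a3} has no entropy. For these pressures and $R=0$, the no-flux problem in any planar annulus has a smooth nonconstant steady state with values in $\ms$.
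\end{theorem}

For the tumor model we can go beyond admissible pressures by adding to $h_\gamma$ a function of $u_1$ alone.

\begin{theorem}\label{T3}
Suppose \eqref{a8} and one of the following conditions:
\begin{itemize}
\item[(a)] $\theta\le4/\sqrt\beta$, the drag coefficients being arbitrary;
\item[(b)] $\theta\le2+2/\beta$ and $|4-\beta\theta|\,|k_{01}-k_{12}|\le2\min\{k_{01},k_{02}\}$.
\end{itemize}
Then there is an entropy $h$. If the inequality on $\theta$ is strict, \eqref{a1}--\eqref{a4} has a global weak solution satisfying \eqref{a13} for each measurable $\uin:\Omega\to\cs$.

The same is true in the case of equality, with the following change. The function $\sqrt{1-u_2}\,(u-e_2)$ replaces $u$ as an element of $L_2(0,T;W_2^1(\Omega))$ and in the gradient term of \eqref{a13}. It determines $\nabla u$ on $\{u_2<1\}$ by the chain rule, and $J=0$ on $\{u_2=1\}$, where $A(u)$ vanishes.
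\end{theorem}

\begin{theorem}\label{T4}
Suppose \eqref{a8} and $R\in\mc^\infty(\cs)$. The open set $\mathcal U:=\{u\in\ms:\tr A(u)<0\}$ is nonempty in each of the following cases:
\begin{itemize}
\item[(a)] $\beta\le1$, $\theta>4/\sqrt\beta$, and $k_{01}$ is large enough for given $k_{02}$ and $k_{12}$;
\item[(b)] $\theta>2+2/\beta$, the drag coefficients being arbitrary.
\end{itemize}
If $\mathcal U\ne\emptyset$, there is no entropy. If a weak solution on some interval $[0,T)$ is continuous in $[0,T)\times\Omega$, then $\uin$ is of class $\mc^\infty$ in $\{x\in\Omega:\uin(x)\in\mathcal U\}$.
\end{theorem}

Thus the system with matrix \eqref{a9} has an entropy if and only if $\theta\le2+2/\beta$. For $\theta>0$ in this range, our entropy is
\begin{equation}
\sum_{i=0}^2u_i\ln u_i+\frac{4-\beta\theta}{2\beta}\Big[u_1\ln u_1-\frac{1+\theta u_1}{\theta}\,\ln(1+\theta u_1)\Big]\,.\label{a14}
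\end{equation}
For larger $\theta$ there are data in every $\mc^k$, arbitrarily close to a constant, which admit no continuous solution even locally in time. The threshold $2+2/\beta$ exceeds $4/\sqrt\beta$ unless $\beta=1$, and the quotient of the two is unbounded as $\beta\to0$ or $\beta\to\infty$. For $\beta\le1$, the bound $4/\sqrt\beta$ turns out to be the optimal one among those which do not depend on the drag.

\begin{remark}
Theorems~\ref{T2} and~\ref{T4} exclude entropies and, in the second case, continuous solutions. They do not exclude discontinuous weak solutions. The pressures in Theorem~\ref{T2} are nonlinear and $q_0\ne0$, so the case of linear pressures with $n\ge3$ and general drag remains open. We also leave open \eqref{a8} for $4/\sqrt\beta<\theta\le2+2/\beta$ when the drag is covered neither by Theorem~\ref{T3}\,(b) nor by Theorem~\ref{T4}\,(a).
\end{remark}

Two recent works on the ternary Maxwell--Stefan system are close to our construction. Bothe \cite{B26} points out that three friction coefficients are always of product form. Chen, J\"ungel, and Zhang \cite{CJZ26} build entropies which symmetrize that system from functions of affine forms of $u$, and $h_\gamma$ is of this type. Here $h_\gamma$ is used for forces without a free energy, and $h''A$ need not be symmetric. For \eqref{a9} with $2<\theta\le2+2/\beta$ it cannot be, see Remark~\ref{reb}.

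The entropies are constructed in Section~\ref{sec:ent}. In Section~\ref{sec:reg} we solve a regularized problem which retains the entropy balance, and in Section~\ref{sec:ex} we remove the regularization and obtain Theorems~\ref{T1} and~\ref{T3}. Theorems~\ref{T2} and~\ref{T4} are proved in Section~\ref{sec:opt} with the help of two classical results stated in the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Entropies}\label{sec:ent}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $u\in\cs$ and $\xi\in\EE$ we set
\begin{align}
(K(u)\xi)_i&:=\sum_jk_{ij}\,(u_j\xi_i-u_i\xi_j)\,,\label{b1}\\
f_i(u,\xi)&:=(q_i-r_i)(u)\,\xi_i+u_i\,(q_i+r_i)'(u)\,\xi\,,\label{b2}\\
F_i(u,\xi)&:=f_i(u,\xi)-u_i\sum_jf_j(u,\xi)\,.\label{b3}
\end{align}
Both $K(u)\xi$ and $F(u,\xi)$ belong to $\EE$, and \eqref{a2} states that $K(u)J=-F(u,\nabla u)$. For $u\in\ms$, the symmetry of $(k_{ij})$ and $\sum_i\xi_i=0$ give
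\begin{equation}
\sum_i\frac{\xi_i\,(K(u)\xi)_i}{u_i}=\sum_{i<j}k_{ij}u_iu_j\Big(\frac{\xi_i}{u_i}-\frac{\xi_j}{u_j}\Big)^2\,,\qquad\sum_i\frac{\xi_i\,F_i(u,\xi)}{u_i}=\mq(u,\xi)\,.\label{b4}
\end{equation}
The next fact is familiar from the Maxwell--Stefan system, see, e.g., \cite{JS13}.

\begin{lemma}\label{leb1}
The operator $K(u)$ is invertible on $\EE$ for every $u\in\cs$. Hence $A(u)\xi:=K(u)^{-1}F(u,\xi)$ defines $A\in\mc^1(\cs,\mathcal L(\EE))$.
\end{lemma}

\begin{proof}
Let $K(u)\xi=0$. If $u_i=0$, then $\xi_i\sum_jk_{ij}u_j=0$ and thus $\xi_i=0$. The first identity in \eqref{b4} therefore holds with the sums restricted to the indices for which $u_i>0$. It shows that $\xi$ is a multiple of $u$, and $\xi\in\EE$ forces $\xi=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Drag coefficients of product form}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

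Let $K_\gamma$ be the operator \eqref{b1} with $k_{ij}=\gamma_i\gamma_j$ for $i\neq j$, that is,
\begin{equation}
(K_\gamma(u)\eta)_i=\gamma_i\,\big(\Gamma(u)\,\eta_i-u_i\,\gamma\cdot\eta\big)\,.\label{b5}
\end{equation}
When $n=2$ we always have $K=K_\gamma$ with
\begin{equation}
\gamma_0:=\sqrt{\frac{k_{01}k_{02}}{k_{12}}}\,,\qquad\gamma_1:=\sqrt{\frac{k_{01}k_{12}}{k_{02}}}\,,\qquad\gamma_2:=\sqrt{\frac{k_{02}k_{12}}{k_{01}}}\,.\label{b6}
\end{equation}

\begin{lemma}\label{leb2}
For $u\in\ms$ and $\xi,\eta\in\EE$,
\begin{equation}
\Gamma(u)\,h_\gamma''(u)(\xi,\eta)=\sum_i\frac{\xi_i\,(K_\gamma(u)\eta)_i}{u_i}\,.\label{b7}
\end{equation}
In particular $h_\gamma''(u)$ is positive definite on $\EE$ and, if $K=K_\gamma$,
\begin{equation}
\Gamma(u)\,h_\gamma''(u)\big(\xi,A(u)\xi\big)=\mq(u,\xi)\,.\label{b8}
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{a10} twice gives
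$$
h_\gamma''(u)(\xi,\eta)=\sum_i\frac{\gamma_i\xi_i\eta_i}{u_i}-\frac{(\gamma\cdot\xi)(\gamma\cdot\eta)}{\Gamma(u)}\,,
$$
which is \eqref{b7} in view of \eqref{b5}. The other assertions follow from \eqref{b4}.
\end{proof}

\begin{proposition}\label{prb1}
Let the pressures be admissible and let $\gamma\in(0,\infty)^{n+1}$. There is $\delta>0$ such that \eqref{a11} implies
$$
h_\gamma''(u)\big(\xi,A(u)\xi\big)\ge\frac{\lambda_0}{2\max_i\gamma_i}\,|\xi|^2\,,\qquad u\in\ms\,,\quad\xi\in\EE\,.
$$
\end{proposition}

\begin{proof}
Let $\delta\le k_*:=\frac12\min_{i\ne j}\gamma_i\gamma_j$, so that $k_{ij}\ge k_*$ for $i\ne j$. Below, $C$ depends only on $\gamma$ and the pressures. Put $b_i:=(q_i-r_i)(u)\ge0$ and $\eta:=A(u)\xi$. Since $u$ and $(k_{ij})$ range in compact sets, Lemma~\ref{leb1} yields $|\eta|\le C|\xi|$. Adding $k_*u_i\eta_i$ to both sides of the $i$th equation of $K(u)\eta=F(u,\xi)$, we get
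$$
\Big(k_*u_i+\sum_jk_{ij}u_j\Big)\eta_i=F_i(u,\xi)+u_i\Big(k_*\eta_i+\sum_jk_{ij}\eta_j\Big)\,.
$$
The factor on the left is at least $k_*$. Therefore, by \eqref{b2} and \eqref{b3},
\begin{equation}
|\eta_i|\le C\,\big(u_i|\xi|+b_i|\xi_i|\big)\,.\label{b9}
\end{equation}
From \eqref{b4} and \eqref{b7} we obtain
$$
\Gamma(u)\,h_\gamma''(u)(\xi,\eta)=\mq(u,\xi)-\sum_i\frac{\xi_i}{u_i}\sum_{j\ne i}(k_{ij}-\gamma_i\gamma_j)(u_j\eta_i-u_i\eta_j)\,.
$$
By \eqref{b9} the double sum is at most $C\delta\,(|\xi|^2+\sum_ib_i\xi_i^2/u_i)$ in absolute value. Now $\sum_ib_i\xi_i^2/u_i\le\mq(u,\xi)+C|\xi|^2$ by \eqref{a6}, and $|\xi|^2\le\mq(u,\xi)/\lambda_0$ by \eqref{a7}. The double sum is thus bounded by $C\delta\,\mq(u,\xi)$, and it suffices to take $C\delta\le1/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The tumor model}\label{sec:tum}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

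We now assume \eqref{a8}, define $\gamma$ by \eqref{b6}, and write
$$
(w,c,m):=(u_0,u_1,u_2)\,,\qquad\kappa:=\beta\theta\,,\qquad g:=\beta+\kappa c\,,\qquad\tau_i:=1/\gamma_i\,.
$$
Note that
\begin{equation}
\tau_0:\tau_1:\tau_2=k_{12}:k_{02}:k_{01}\,.\label{b10}
\end{equation}
We use $(\xi_1,\xi_2)$ as coordinates on $\EE$. Then $f_0=0$, $f_1=2c\,\xi_1$, and $f_2=m\,\chi$, where
\begin{equation}
\chi:=\kappa m\,\xi_1+2g\,\xi_2\,.\label{b11}
\end{equation}
Consequently,
\begin{equation}
\mq(u,\xi)=2\xi_1^2+\kappa m\,\xi_1\xi_2+2g\,\xi_2^2=\frac{\chi^2-\kappa m\,\xi_1\chi+4g\,\xi_1^2}{2g}\,.\label{b12}
\end{equation}

\begin{lemma}\label{leb3}
Let $a_0:=(-c,-m)$, $a_1:=(1-c,-m)$, and $a_2:=(-c,1-m)$ be the coordinates of $e_0-u$, $e_1-u$, and $e_2-u$. Then
\begin{equation}
\Gamma A=NG\,,\qquad N:=\sum_{i=0}^2\tau_iu_i\ a_i\otimes a_i\,,\qquad G:=\begin{pmatrix}2&0\\\kappa m&2g\end{pmatrix}.\label{b13}
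\end{equation}
In particular $A(e_2)=0$, $\det A>0$ in $\ms$, and
\begin{equation}
\Gamma(u)\,\tr A(u)=\sum_{i=0}^2\tau_iu_i\ \mq(u,e_i-u)\,.\label{b14}
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=A(u)\xi$. By \eqref{b5}, $\Gamma\eta_i=\tau_iF_i+u_i\,\gamma\cdot\eta$. Summation over $i$ gives $\gamma\cdot\eta=-\sum_j\tau_jF_j$, so that $\Gamma\eta=\sum_i\tau_iF_i\,(e_i-u)$. Since $G\xi=(2\xi_1,\chi)$, we have $F_i=u_i\,a_i\cdot G\xi$, and \eqref{b13} follows. The matrix $N$ vanishes at $e_2$ and is positive definite in $\ms$, and $\det G=4g>0$. Finally, $\mq(u,\xi)=\xi\cdot G\xi$, whence \eqref{b14}.
\end{proof}

With $\tau(c):=\tau_1(1-c)+\tau_2c$, the first row of $N$ is
\begin{equation}
N_{11}=c\,\big[(1-c)\tau-(\tau_2-\tau_0)cw\big]\,,\qquad N_{12}=-cm\,\big[\tau+(\tau_2-\tau_0)w\big]\,.\label{b15}
\end{equation}
We let $\phi$ be a function on $(0,1]$ with
\begin{equation}
\phi''(c)=\frac{4-\kappa}{2c\,(\beta+\kappa c)\,\tau(c)}\,.\label{b16}
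\end{equation}
For unit drag coefficients $\tau=1$, and $h_\gamma+\phi$ is \eqref{a14} up to an affine function.

\begin{proposition}\label{prb2}
Set $h:=h_\gamma$ in case (a) and $h:=h_\gamma+\phi(c)$ in case (b) of Theorem~\ref{T3}. Then $h''$ is positive definite in $\ms$,
\begin{equation}
h(u)=\sum_i\pi_i\,u_i\ln u_i+\tilde h(u)\quad\mbox{ with }\quad\pi_i>0\,,\quad\tilde h\in\mc^\infty(\cs)\,,\label{b17}
\end{equation}
and there is $\lambda_1>0$ such that
\begin{equation}
h''(u)\big(\xi,A(u)\xi\big)\ge\lambda_1\,\omega(u)\,|\xi|^2\,,\qquad u\in\ms\,,\quad\xi\in\EE\,.\label{b18}
\end{equation}
Here $\omega=1$ if the inequality on $\theta$ is strict, and $\omega(u)=1-u_2$ otherwise.
\end{proposition}

\begin{proof}
In both cases we shall obtain an identity
\begin{equation}
2g\,\Gamma\,h''(\xi,A\xi)=(\chi-p\,\xi_1)^2+\Phi\,\xi_1^2\label{b19}
\end{equation}
with a bounded function $p$ and a function $\Phi\ge\lambda_2\,\omega$, $\lambda_2>0$. This implies \eqref{b18}, since $|\xi|^2\le C\,[(\chi-p\xi_1)^2+\xi_1^2]$ by \eqref{b11} and $g\ge\beta$.

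In case (a) we have $\kappa^2\le16\beta$. By \eqref{b8} and \eqref{b12}, \eqref{b19} holds with $p=\kappa m/2$ and
$$
\Phi=4g-\frac{\kappa^2m^2}4\ge4\beta\,(1-m)+\Big(4\beta-\frac{\kappa^2}4\Big)m\,,
$$
which is the required bound. The other assertions follow from Lemma~\ref{leb2} and \eqref{a10}.

In case (b) we put
$$
\sigma:=1+\beta-\frac\kappa2\ge0\,,\qquad\mu:=\frac{(4-\kappa)(\tau_2-\tau_0)}{4\,\tau(c)}\,.
$$
Then $\sigma>0$ if $\theta<2+2/\beta$. Moreover $|\mu|\le1/2$ by \eqref{b10}, the bound $\tau\ge\min\{\tau_1,\tau_2\}$, and the assumption on the drag. According to \eqref{b13}, \eqref{b15}, and \eqref{b16}, the contribution of $\phi$ to the left-hand side of \eqref{b19} is
\begin{align*}
2g\,\phi''\,\xi_1\,(2N_{11}\xi_1+N_{12}\chi)&=\big[2(4-\kappa)(1-c)-8\mu cw\big]\,\xi_1^2\\
&\quad-m\,\big[4-\kappa+4\mu w\big]\,\xi_1\chi\,.
\end{align*}
We add the contribution of $h_\gamma$, which is the numerator in \eqref{b12}, and use
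$$
4g+2(4-\kappa)(1-c)=4\,\big[(1+\sigma)(1-c)+(\beta+\kappa)c\big]\,.
$$
Completing the square gives \eqref{b19} with $p=2m(1+\mu w)$ and
$$
\frac\Phi4=(1+\sigma)(1-c)+(\beta+\kappa)c-2\mu cw-m^2(1+\mu w)^2\,.
$$
Since $|\mu|\le1/2$ and $m\le1$,
$$
2\mu cw+m^2(1+\mu w)^2\le cw+m^2+mw+\frac{w^2}4\,,
$$
while $c+m+w=1$ implies $(1-c)-cw-m^2=mc+2mw+w^2$. Therefore
$$
\frac\Phi4\ge\sigma(1-c)+\beta c+mw+\frac34\,w^2\ge\frac34\,(1-c)(\sigma+w)+\beta c\,.
$$
As $\sigma+1-m=\sigma+w+c\le(1-c)(\sigma+w)+(\sigma+2)c$, we arrive at
$$
\Phi\ge\min\Big\{3,\frac{4\beta}{\sigma+2}\Big\}\,(\sigma+1-m)\,,
$$
and \eqref{b18} is proved.

A real matrix with positive definite symmetric part has positive determinant. Thus $\det(h''A)>0$ in $\ms$, and $\det h''>0$ by Lemma~\ref{leb3}. The second diagonal entry of $h''$ is that of $h_\gamma''$ and is positive, so $h''$ is positive definite. Finally, $c\,\phi''(c)$ is smooth on $[0,1]$ and equals $\gamma_1(4-\kappa)/(2\beta)$ at $c=0$. Hence \eqref{b17} holds with $\pi_0=\gamma_0$, $\pi_2=\gamma_2$, and $\pi_1=\gamma_1(1+\sigma)/\beta>0$.
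\end{proof}

\begin{remark}\label{reb}
For \eqref{a9} at $(w,c)=(\e,\beta\e)$ we have $\tr A=2\beta(1+\sigma)\e+O(\e^2)$ and $\det A=4\beta^2\e^2+O(\e^3)$. If $2<\theta\le2+2/\beta$, then $0\le\sigma<1$ and the eigenvalues of $A$ are not real for small $\e$. No positive definite $h''$ can then make $h''A$ symmetric.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A regularized problem}\label{sec:reg}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section and the next one, $h$ is a function of the form \eqref{b17} with positive definite Hessian which satisfies \eqref{b18}, where either
\begin{equation}
\omega=1\,,\qquad\mbox{or}\qquad\omega(u)=1-u_2\ \mbox{ and }\ A(e_2)=0\,.\label{c1}
\end{equation}
By Section~\ref{sec:ent} this covers all cases of Theorems~\ref{T1} and~\ref{T3}. We work in the entropy variable $h'(u)\in\EE$, as in \cite{BDPS10,J15}. For $\omega=1$ the existence of a weak solution could be taken from \cite{J15}. The second weight is not covered by the general theorem there, so we give a proof which applies to both.

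\begin{lemma}\label{lec1}
The gradient $h':\ms\to\EE$ has a smooth inverse $U:\EE\to\ms$, and $R\cdot h'$ is bounded from above in $\ms$.
\end{lemma}

\begin{proof}
Given $v\in\EE$, the function $u\mapsto h(u)-v\cdot u$ attains its minimum on $\cs$. By \eqref{b17} its derivative at a boundary point, in the direction of the barycenter, is $-\infty$. The minimum is thus interior and $h'$ is onto. Since $h''$ is positive definite, $h'$ is a diffeomorphism.

Next, the point $u+u_i(e_j-e_i)$, $j\ne i$, lies in $\cs$ and its $i$th component vanishes. By \eqref{a5} and the Lipschitz continuity, $R_i(u)\ge-Cu_i$. Hence $R_i(u)\ln u_i\le Cu_i|\ln u_i|\le C$, and the last claim follows from \eqref{b17}.
\end{proof}

We set $C_R:=|\Omega|\,\sup_\ms\,(R\cdot h')_+$ and
\begin{equation}
Z(u):=\sqrt{\omega(u)}\,(u-e_2)\,,\qquad u\in\cs\,.\label{c2}
\end{equation}

\begin{lemma}\label{lec2}
The map $Z$ is a homeomorphism from $\cs$ onto its image. There are $\lambda>0$ and $\tilde A\in\mc(\cs,\mathcal L(\EE))$, vanishing where $\omega$ does, such that $A=\tilde A\,Z'$ on $\{\omega>0\}$ and
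\begin{equation}
h''(u)\big(\xi,A(u)\xi\big)\ge\lambda\,|Z'(u)\xi|^2\,,\qquad u\in\ms\,,\quad\xi\in\EE\,.\label{c3}
\end{equation}
\end{lemma}

\begin{proof}
Only the case $\omega=1-u_2$ needs an argument. Then $Z_2=-\omega^{3/2}$, so the continuous map $Z$ is injective on the compact set $\cs$. For $u\ne e_2$ the operator $\Pi\xi:=-\xi_2\,(u-e_2)/\omega$ is a projection, of norm at most $\sqrt2$ because $|u-e_2|\le\sqrt2\,\omega$. We have
$$
Z'=\sqrt\omega\,\Big(I+\frac12\,\Pi\Big)\,,\qquad(Z')^{-1}=\frac1{\sqrt\omega}\,\Big(I-\frac13\,\Pi\Big)\,.
$$
The first formula and \eqref{b18} give \eqref{c3}. Since $A$ is Lipschitz continuous and $A(e_2)=0$, we have $|A|\le C\omega$. Hence $\tilde A:=A\,(Z')^{-1}$ is bounded by $C\sqrt\omega$ and extends continuously by zero to $e_2$.
\end{proof}

Fix an integer $\ell>1+d/2$ and let $V:=W_2^\ell(\Omega;\EE)$, which is embedded in $W_\infty^1(\Omega;\EE)$ and dense in $W_2^1(\Omega;\EE)$. For $\e>0$ we look for $v$ such that $u=U(v)$ satisfies
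\begin{equation}
\e\,(\partial_tv,\psi)_V+\int_\Omega\partial_tu\cdot\psi\ dx=\int_\Omega\big(R(u)\cdot\psi-A(u)\nabla u:\nabla\psi\big)\ dx\,,\qquad\psi\in V\,.\label{c4}
\end{equation}

\begin{proposition}\label{prc1}
For $\e>0$ and $\vin\in V$, problem \eqref{c4} has a unique solution $v\in\mc^1([0,\infty),V)$ with $v(0)=\vin$. For $t\ge0$,
\begin{multline}
\frac\e2\,\|v(t)\|_V^2+\int_\Omega h(u(t))\ dx+\lambda\int_0^t\|\nabla Z(u)\|_2^2\ ds\\
\le\frac\e2\,\|\vin\|_V^2+\int_\Omega h\big(U(\vin)\big)\ dx+C_R\,t\,.\label{c5}
\end{multline}
\end{proposition}

\begin{proof}
Equation \eqref{c4} has the form $\mathcal M(v)\partial_tv=\mathcal F(v)$ in $V'$, where
$$
\langle\mathcal M(v)\varphi,\psi\rangle:=\e\,(\varphi,\psi)_V+\int_\Omega U'(v)\varphi\cdot\psi\ dx
$$
and $\langle\mathcal F(v),\psi\rangle$ is the right-hand side of \eqref{c4}. Since $U'=(h''\circ U)^{-1}$ is positive definite, $\mathcal M(v)$ is invertible with $\|\mathcal M(v)^{-1}\|\le1/\e$. The embedding of $V$ in $W_\infty^1$ shows that $\mathcal M$ and $\mathcal F$ are Lipschitz continuous on bounded subsets of $V$, and so is $\mathcal M^{-1}\mathcal F$. There is thus a unique maximal solution, and it is global if it is bounded in $V$ on bounded time intervals.

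We take $\psi=v=h'(u)$ in \eqref{c4} and find
$$
\frac d{dt}\Big[\frac\e2\,\|v\|_V^2+\int_\Omega h(u)\ dx\Big]+\sum_{k=1}^d\int_\Omega h''(u)\big(\partial_{x_k}u,A(u)\partial_{x_k}u\big)\ dx\le C_R\,.
$$
With \eqref{c3} this gives \eqref{c5}. As $h$ is bounded, \eqref{c5} provides the required bound in $V$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of weak solutions}\label{sec:ex}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\uin:\Omega\to\cs$ be measurable and let $\bar e$ be the barycenter of $\ms$. For $\vartheta\in(0,1)$ the function $h'((1-\vartheta)\uin+\vartheta\bar e)$ is bounded, and is therefore an almost everywhere limit of elements of $V$. By dominated convergence there are $\vin_j\in V$ with $U(\vin_j)\to\uin$ in $L_2(\Omega)$. We choose $\e_j\to0$ such that $\e_j\|\vin_j\|_V^2\to0$, let $v^j$ be the corresponding solution from Proposition~\ref{prc1}, and put $u^j:=U(v^j)$. Since $h\in\mc(\cs)$, the right-hand side of \eqref{c5} tends to that of \eqref{a13}. In particular,
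\begin{equation}
\sup_{t\in[0,T]}\e_j\,\|v^j(t)\|_V^2+\int_0^T\|\nabla Z(u^j)\|_2^2\ dt\le C(T)\,,\qquad T>0\,.\label{d1}
\end{equation}
We write $Q_T:=(0,T)\times\Omega$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Compactness}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{lemma}\label{led1}
There are a subsequence and a weakly continuous $u:[0,\infty)\to L_2(\Omega)$ with values in $\cs$ such that
\begin{align}
u^j(t)&\rightharpoonup u(t)\;\;\mbox{ in }\;\;L_2(\Omega)\;\;\mbox{ for all }\;\;t\ge0\,,\label{d2}\\
u^j&\longrightarrow u\;\;\mbox{ in }\;\;L_2(Q_T)\;\;\mbox{ and a.e. in }\;Q_T\;\;\mbox{ for all }\;\;T>0\,.\label{d3}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lec2} and \eqref{d1}, $A(u^j)\nabla u^j=\tilde A(u^j)\nabla Z(u^j)$ is bounded in $L_2(Q_T)$. Integrating \eqref{c4} in time, we obtain for $s,t\in[0,T]$ and $\psi\in V$
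$$
\Big|\int_\Omega\big(u^j(t)-u^j(s)\big)\cdot\psi\ dx\Big|\le C(T)\,\big(|t-s|^{1/2}+\e_j^{1/2}\big)\,\|\psi\|_V\,.
$$
We extract a subsequence which converges weakly at all rational times. The estimate, the uniform bound on $u^j$, and the density of $V$ in $L_2(\Omega;\EE)$ give \eqref{d2} and the weak continuity of $u$. The limit has values in $\cs$ by convexity.

For $M>0$ let $X_M$ be the set of measurable $y:\Omega\to\cs$ with $\|\nabla Z(y)\|_2\le M$. It is relatively compact in $L_2(\Omega)$ by Rellich's theorem, the continuity of $Z^{-1}$, and dominated convergence. Hence \eqref{d2} implies, for every $t$,
$$
\|u^j(t)-u(t)\|_2^2\ \mathbf 1_{X_M}\big(u^j(t)\big)\longrightarrow0\,,
$$
and the integral of this bounded quantity over $(0,T)$ tends to zero as well. By \eqref{d1}, the set of $t\in(0,T)$ with $u^j(t)\notin X_M$ has measure at most $C(T)/M^2$. Thus
$$
\limsup_{j\to\infty}\int_0^T\|u^j-u\|_2^2\ dt\le\frac{C(T)}{M^2}\,.
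$$
Letting $M\to\infty$ and passing to a further subsequence yields \eqref{d3}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Passing to the limit in \eqref{c4}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By \eqref{d1} and \eqref{d3}, $Z(u)$ belongs to $L_2(0,T;W_2^1(\Omega))$ and $\nabla Z(u^j)\rightharpoonup\nabla Z(u)$ in $L_2(Q_T)$. The functions $\tilde A(u^j)$ and $R(u^j)$ are uniformly bounded and converge almost everywhere. Therefore
$$
-A(u^j)\nabla u^j\rightharpoonup J:=-\tilde A(u)\nabla Z(u)\;\;\mbox{ in }\;\;L_2(Q_T)\,.
$$
We integrate \eqref{c4} over $(0,t)$ and use \eqref{d2} together with $\e_j\|v^j(t)-\vin_j\|_V\le C(T)\,\e_j^{1/2}$. This gives
$$
\int_\Omega\big(u(t)-\uin\big)\cdot\psi\ dx=\int_0^t\!\!\int_\Omega\big(J:\nabla\psi+R(u)\cdot\psi\big)\ dxds
$$
for $\psi\in V$, and by density for $\psi\in W_2^1(\Omega;\EE)$. Test functions parallel to $e_i-\bar e$ yield \eqref{a12}. If $\omega=1$, then $J=-A(u)\nabla u$. If $\omega=1-u_2$, the same holds on $\{u_2<1\}$ with $\nabla u:=Z'(u)^{-1}\nabla Z(u)$, and $J=0$ on $\{u_2=1\}$.

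%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The entropy inequality}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The function $h$ is convex and continuous on $\cs$, so its integral is lower semicontinuous under \eqref{d2}. We drop the first term of \eqref{c5} and take the lower limit to get
$$
\int_\Omega h(u(t))\ dx+\lambda\int_0^t\|\nabla Z(u)\|_2^2\ ds\le\int_\Omega h(\uin)\ dx+C_R\,t\,,\qquad t\ge0\,.
$$
Theorem~\ref{T1} now follows from Lemma~\ref{leb2} and Proposition~\ref{prb1}, its last assertion being due to \eqref{b6}. Theorem~\ref{T3} follows from Lemma~\ref{leb3} and Proposition~\ref{prb2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimality}\label{sec:opt}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
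\subsection{Drag coefficients which are not of product form}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For fixed $\zeta\in\EE$, identity \eqref{b7} says that the one-form $\sum_i(K_\gamma(u)\zeta)_i\,du_i/u_i$ has the integrating factor $1/\Gamma$. It is therefore not positive along any closed curve. We show that for all other drag coefficients such a curve exists. This alternative goes back to Carath\'eodory's treatment of the second law of thermodynamics \cite{C09}. Let $\mathbb T:=\RR/2\pi\mathbb Z$.

\begin{lemma}\label{lee1}
Under the assumption of Theorem~\ref{T2} there are $\zeta\in\EE$ and a smooth embedding $y:\mathbb T\to\ms$ such that the functions $y_0,\dots,y_n$ are linearly independent and
\begin{equation}
\sum_i\frac{(K(y)\zeta)_i}{y_i}\ y_i'>0\quad\mbox{ on }\;\mathbb T\,.\label{e1}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $k_{ia}k_{jb}=k_{ib}k_{ja}$ for all pairwise distinct $i,j,a,b$. Then $\gamma_i:=(k_{ia}k_{ib}/k_{ab})^{1/2}$ does not depend on the choice of the distinct indices $a,b\ne i$, and
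$$
\gamma_i^2\gamma_j^2=\frac{k_{ij}k_{ia}}{k_{ja}}\ \frac{k_{ij}k_{ja}}{k_{ia}}=k_{ij}^2\,,
$$
which is excluded. Hence $n\ge3$ and, after relabeling, $k_{02}k_{13}\ne k_{03}k_{12}$.

Let $\zeta:=e_0-e_1$ and $L_i(u):=\sum_jk_{ij}u_j$. The left-hand side of \eqref{e1} is then
\begin{equation}
L_0(y)\,\frac{y_0'}{y_0}-L_1(y)\,\frac{y_1'}{y_1}-L_0(y')+L_1(y')\,.\label{e2}
\end{equation}
The quotient $L_0/L_1$ takes different values at $e_2$ and $e_3$. There is thus a smooth curve $z:\mathbb T\to\cs$ with $z_0=z_1=0$ and $z_i>0$ for $i\ge2$ along which $\varrho:=L_0(z)/L_1(z)$ is not constant. Let $\bar\varrho$ be the mean of $\varrho$ and $\varsigma>0$ the mean of $(\varrho-\bar\varrho)^2$. The equations
$$
X_0'=\varrho-\bar\varrho\,,\qquad X_1'=\varrho\,(\varrho-\bar\varrho)-\varsigma
$$
have periodic solutions, and $L_0(z)X_0'-L_1(z)X_1'=\varsigma L_1(z)$. For $M>0$ and small $\e>0$ consider the curve in $\ms$ given by
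$$
y:=z+\e\,\exp(MX_0)\,(e_0-z)+\e\,\exp(MX_1)\,(e_1-z)\,.
$$
As $\e\to0$, \eqref{e2} converges uniformly to $M\varsigma L_1(z)-L_0(z')+L_1(z')$. We obtain \eqref{e1} by choosing first $M$ large and then $\e$ small.

Inequality \eqref{e1} is stable under $\mc^1$-small perturbations of $y$. A first such perturbation makes $n+1$ points of the curve affinely independent, so that $y_0,\dots,y_n$ are linearly independent. This property is stable as well. Since $n\ge3$, a second perturbation makes $y$ an embedding by Lemma~\ref{leap1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\zeta$ and $y$ be given by Lemma~\ref{lee1}. We construct admissible pressures such that
\begin{equation}
A(y)\,y'=\zeta\quad\mbox{ on }\;\mathbb T\,.\label{e3}
\end{equation}
The Gram matrix of $y_0,\dots,y_n$ in $L_2(\mathbb T)$ is invertible. Hence there is a linear combination $\varpi$ of these functions such that
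$$
\rho_i:=\frac{(K(y)\zeta)_i}{y_i}+\varpi\qquad\mbox{satisfies}\qquad\int_{\mathbb T}y_i\,\rho_i\ ds=0\,,\quad0\le i\le n\,.
$$
We choose positive $\hat P_i\in\mc^\infty(\mathbb T)$ with $\hat P_i'=y_i\rho_i$. Since $\sum_iy_i'=0$, \eqref{e1} gives $\rho\cdot y'>0$. We may thus define linear maps $H(s):\EE\to\RR^{n+1}$, $s\in\mathbb T$, by
$$
H\xi:=\frac{\rho\cdot\xi}{\rho\cdot y'}\ \rho+\xi-\frac{y'\cdot\xi}{|y'|^2}\ y'\,.
$$
They satisfy $Hy'=\rho$ and $\xi\cdot H\xi>0$ for $\xi\in\EE\setminus\{0\}$.

For $u$ in a tubular neighborhood of the curve let $y(s)$, $s=s(u)$, be the nearest point of the curve, and put
$$
P_i(u):=\hat P_i(s)+y_i(s)\,\big(H(s)(u-y(s))\big)_i\,.
$$
Because $\hat P_i'=y_i\,(Hy')_i$, the terms containing the differential of $s(u)$ cancel on the curve, and
\begin{equation}
P_i'(y)\,\xi=y_i\,(H\xi)_i\,,\qquad\xi\in\EE\,.\label{e4}
\end{equation}
Let $\varphi\in\mc_c^\infty(\ms)$ be nonnegative, equal to one near the curve, and supported in the part of the tubular neighborhood where all $P_i$ are positive. Let $\Theta\in\mc^\infty(\cs)$ be nonnegative and vanish exactly on the curve. For $\Lambda\ge0$ we set
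$$
q_i(u):=\varphi(u)\,\frac{P_i(u)}{u_i}+\Lambda\,\Theta(u)\ge0\,,\qquad r_i:=0\,,
$$
and denote the corresponding form \eqref{a6} by $\mq_\Lambda$.

Both $\Theta$ and $\Theta'$ vanish on the curve, so $f_i(y,\xi)=y_i(H\xi)_i$ by \eqref{e4}. In particular $f_i(y,y')=(K(y)\zeta)_i+y_i\varpi$. Hence $F(y,y')=K(y)\zeta$, which is \eqref{e3}. We also find $\mq_0(y,\xi)=\xi\cdot H\xi$, so that $\mq_0$ is uniformly positive definite in a neighborhood $W$ of the curve. Everywhere in $\ms$ we have $\mq_0(u,\xi)\ge-C|\xi|^2$ and, since $\sum_i\xi_i=0$,
$$
\mq_\Lambda(u,\xi)=\mq_0(u,\xi)+\Lambda\,\Theta(u)\sum_i\frac{\xi_i^2}{u_i}\ge\mq_0(u,\xi)+\Lambda\,\Theta(u)\,|\xi|^2\,.
$$
Outside $W$ the function $\Theta$ has a positive lower bound. The pressures are therefore admissible for large $\Lambda$.

For any $h\in\mc^2(\ms)$, \eqref{e3} implies
$$
\int_{\mathbb T}h''(y)\big(y',A(y)y'\big)\ ds=\int_{\mathbb T}\frac d{ds}\big(h'(y)\cdot\zeta\big)\ ds=0\,,
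$$
so $h$ is not an entropy. Finally, let $\vartheta$ be the polar angle in an annulus centered at the origin and $u:=y(\vartheta)$. By \eqref{e3} the fluxes are $J_i=-\zeta_i\nabla\vartheta$. They are divergence free and tangent to the boundary, so $u$ is a steady state.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The tumor model beyond the threshold}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to the notation of Section~\ref{sec:tum}. The last part of Theorem~\ref{T4} is proved by reversing time, as is customary for backward diffusion, see, e.g., \cite{K97}.

\begin{proof}[Proof of Theorem~\ref{T4}]
In case (a) we have $\kappa>4\sqrt\beta$, so $2s^2-\kappa s+2\beta$ is negative at $s=\sqrt\beta\le1$, and thus at some $s\in(0,1)$. For $u=((1-s)\e,s\e,1-\e)$, \eqref{b12} gives
$$
\mq(u,e_2-u)=\e^2\,\big(2s^2-\kappa s+2\beta+O(\e)\big)<0
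$$
if $\e$ is small. We fix such a point. By \eqref{b10} and \eqref{b14}, $\tr A(u)<0$ for large $k_{01}$.

In case (b) we evaluate \eqref{b14} on the edge $w=0$, where $a_1=m\,(1,-1)$ and $a_2=c\,(-1,1)$. We find
$$
\Gamma\,\tr A=cm\,(\tau_1m+\tau_2c)\,(2+2\beta-\kappa+3\kappa c)\,.
$$
This is negative for small $c>0$, and by continuity $\tr A<0$ at nearby points of $\ms$.

If $h$ is an entropy and $S:=(h'')^{-1/2}$, then $\tr A=\tr\,(S\,h''A\,S)>0$ in $\ms$. So there is no entropy when $\mathcal U\ne\emptyset$.

Now let $u$ be a continuous weak solution and let $x_0\in\Omega$ satisfy $u_*:=\uin(x_0)\in\mathcal U$. Since $\det A(u_*)>0$, both eigenvalues of $-A(u_*)$ have positive real part. By Lyapunov's theorem there are linear coordinates on $\EE$ in which $-A(u_*)$ has a positive definite symmetric part. In these coordinates $z(t,x):=u(-t,x)-u_*$ solves
\begin{equation}
\partial_tz-\dv(B\nabla z)=-R(u_*+z)\,,\qquad B:=-A(u_*+z)\,,\label{e5}
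\end{equation}
in $\mathcal Z_\varrho:=(-\varrho^2,0)\times\{|x-x_0|<\varrho\}$. For small $\varrho$ the matrix $B$ is uniformly continuous and uniformly positive definite in $\mathcal Z_\varrho$.

We claim that, for each $k\ge1$, the space derivatives of $z$ of order at most $k$ belong to $L_p(\mathcal Z_{\varrho'})$ for all $p<\infty$ and $\varrho'<\varrho$. For $k=1$ this is Lemma~\ref{leap2}. Assume the claim for some $k$. For $|\alpha|=k-1$, differentiation of \eqref{e5} gives
\begin{equation}
\partial_t\partial_x^\alpha z-\dv\big(B\nabla\partial_x^\alpha z\big)=\dv E_\alpha+E_\alpha^0\,,\label{e6}
\end{equation}
where $E_\alpha$ and $E_\alpha^0$ are polynomials in the derivatives of $z$ of order at most $|\alpha|$, with coefficients depending smoothly on $z$. On smaller cylinders, $\nabla E_\alpha$ and $\nabla E_\alpha^0$ belong to $L_2$, while $\nabla B$ and $\nabla\partial_x^\alpha z$ belong to $L_4$. Caccioppoli's inequality for the spatial difference quotients of \eqref{e6} then shows that the derivatives of order $k+1$ belong to $L_2(\mathcal Z_{\varrho'})$ for all $\varrho'<\varrho$. Hence \eqref{e6} holds weakly for $|\alpha|=k$, with $E_\alpha$ and $E_\alpha^0$ in every $L_p(\mathcal Z_{\varrho'})$, and Lemma~\ref{leap2} gives the claim for $k+1$.

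By the claim and \eqref{e5}, all space derivatives of $z$ and of $\partial_tz$ belong to $L_2(\mathcal Z_{\varrho/2})$. The trace $z(0)=\uin-u_*$ is therefore of class $W_2^k$ in $\{|x-x_0|<\varrho/2\}$ for every $k$, and is smooth there.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Auxiliary results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The first result is a special case of Whitney's theorem on the density of embeddings, see \cite[Chapter~2]{H76}.

\begin{lemma}\label{leap1}
If $n\ge3$, every smooth map $\mathbb T\to\RR^n$ is the limit in $\mc^1$ of smooth embeddings.
\end{lemma}

The second is the local form of the $L_p$-theory for parabolic systems in divergence form, see \cite{DK11}, where far less regular coefficients are allowed. The cylinders $\mathcal Z_\varrho$ are those of Section~\ref{sec:opt}.

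\begin{lemma}\label{leap2}
Let $B$ be a bounded and uniformly continuous matrix-valued function on $\mathcal Z_\varrho$ with $\xi\cdot B\xi\ge b_0|\xi|^2$ for some $b_0>0$, and let $p\in[2,\infty)$. Suppose that $z,\nabla z\in L_2(\mathcal Z_\varrho)$ and
$$
\partial_tz-\dv(B\nabla z)=\dv E+E^0
$$
in the sense of distributions, with $E,E^0\in L_p(\mathcal Z_\varrho)$. Then $z$ and $\nabla z$ belong to $L_p(\mathcal Z_{\varrho'})$ for every $\varrho'<\varrho$.
\end{lemma}

\end{document}
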